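\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\bf\Large A short route to positive subharmonics \\ for ODEs with indefinite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Boscaggin and Feltrin on positive subharmonic solutions of
\[
u''+a(t)f(u)=0,
\]
where $f$ is convex and superlinear and the periodic weight $a(t)$ changes sign and has negative mean. The conclusions on multiplicity and on the number of zeros are included. Apart from basic ODE theory, we use only the winding number of a plane curve and the classical Poincar\'e--Birkhoff theorem for an invariant annulus. For $f(u)=u^p$, an independent maximization argument, less than a page long, gives subharmonics of every large order without any fixed point theorem.
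\end{abstract}

\section{Introduction}\label{sec1}

This note concerns \emph{positive subharmonic solutions} of second order equations with a sign-changing weight. The model case is
\begin{equation}\label{model}
u''+a(t)u^p=0,
\end{equation}
where $p>1$ and $a(t)$ is $T$-periodic.

Butler \cite{Bu} asked whether such equations have positive periodic solutions. Division by $u^p$ and integration over a period show that this requires
\begin{equation}\label{mean}
\int_0^T a(t)\,dt<0
\end{equation}
(cf.~\cite{BPT}). Feltrin and Zanolin \cite{FZ15} obtained a positive $T$-periodic solution under this condition. Positive subharmonics were first found for weights with a large negative part \cite{BBV,FZ17}. Boscaggin and Feltrin \cite{BF} then showed that \eqref{mean} is enough.

\begin{theorem}[Boscaggin--Feltrin]\label{th-intro}
Let $a(t)$ be continuous and $T$-periodic, with finitely many zeros in a period. If $a(t)$ changes sign and satisfies \eqref{mean}, then \eqref{model} has a positive $T$-periodic solution and, for every sufficiently large $k$, a positive subharmonic solution of order $k$.
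\end{theorem}

They deduce this from a more general result, \cite[Theorem~4.1]{BF}.\footnote{Statements of \cite{BF} are numbered as in the arXiv version of May 2016.} It allows integrable weights and convex nonlinearities, and it provides pairs of subharmonics that cross a $T$-periodic solution $u^*$ a prescribed number of times. Our aim is a simpler proof of that result, which is contained in Theorem~\ref{th-main} below.

In \cite{BF}, the solution $u^*$ is found by coincidence degree, using computations from \cite{FZ15}. A principal eigenvalue is then shown to be negative, and the theory of Hill's equation turns this into a rotation estimate near $u^*$, as in \cite{BOZ}. A truncation at a lower solution \cite{BZ} and an estimate in modified polar coordinates control the rotation far from $u^*$. Finally, a Poincar\'e--Birkhoff theorem for non-invariant annuli is applied. The survey \cite{Fe} follows the same path, and \cite{BM} extends the rotational part to planar Hamiltonian systems. We know of no simpler proof in the literature.

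We keep from \cite{BF,BZ} the plan of looking for subharmonics that wind around $u^*$. Our simplifications come mainly from one fact: once the nonlinearity is extended by zero, \emph{the negative $u$-axis of the phase plane consists of equilibria}. This has two consequences.
\begin{itemize}
\item A nontrivial solution with $u(0)=u(T)\ge0$ is positive in between. We can therefore find $u^*$ from the winding number of the Poincar\'e displacement along the boundary of a half-annulus. No degree in a function space is needed.
\item No solution can turn around the origin, even after the Hamiltonian is cut off to compact support. We thus obtain an \emph{invariant} annulus, and the estimate on the rotation of large solutions is no longer needed.
\end{itemize}
In addition, an explicit change of variables makes the angle of the linearized equation monotone, which removes the spectral theory.

Several ingredients are borrowed. The extension of the nonlinearity is the one in \cite{BF}, and our a-priori bound is a shortened form of the concavity argument in \cite{BF,GHZ}. The change of variables is built on the multiplier $f(u^*)$ of Brown and Hess \cite{BH}, which is also used in \cite{BF}. Modifying a Hamiltonian far from the region of interest and blowing up a fixed point are standard devices (see, e.g., \cite{FU,Fr}; a general reduction to invariant annuli is given in \cite{Re}).

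For Theorem~\ref{th-intro} alone, even the Poincar\'e--Birkhoff theorem can be avoided. It was suggested in \cite{BF} that variational level estimates might apply to \eqref{model}, and we confirm this. The constrained problem we use is of the type studied in \cite{BCN}. Comparing critical levels to determine minimal periods is a classical idea \cite{Ra,STT}.

\medskip

Section~\ref{sec2} produces subharmonics around a periodic solution with positive rotation number. Section~\ref{sec3} states the general theorem and Section~\ref{sec4} proves it. Section~\ref{sec5}, which is independent of the others, gives the variational proof of Theorem~\ref{th-intro}. In Section~\ref{sec6} we show that one application stated in \cite{BF}, to singular equations, needs an additional hypothesis.

\section{Rotation number, invariant annulus, subharmonics}\label{sec2}

Consider the equation
\begin{equation}\label{eq}
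u''+a(t)f(u)=0,
\end{equation}
where $a\in L^1_{\rm loc}(\R)$ is $T$-periodic and solutions belong to $W^{2,1}_{\rm loc}$. In this section we assume that
\begin{equation}\label{ext}
f\in\mathcal C^1(\R),\qquad f'\text{ is bounded},\qquad f(s)=0\ \text{ for } s\le0.
\end{equation}
Solutions of Cauchy problems are then unique, globally defined, and of class $\mathcal C^1$ in the initial data. Uniqueness gives the following property.
\begin{itemize}
\item[$(\star)$] If $u(t_0)\le0$ and $u'(t_0)=0$ for some $t_0$, then the solution $u$ is constant.
\end{itemize}

A solution is a \emph{subharmonic of order $k$} if $k$ is the least positive integer for which it is $kT$-periodic. Its translates by integer multiples of $T$ form its \emph{periodicity class}.

Let $u^*$ be a $T$-periodic solution. Take a nontrivial solution $v$ of
\begin{equation}\label{lin}
v''+a(t)f'(u^*(t))v=0,
\end{equation}
and let $\theta(t)$ be a continuous clockwise polar angle of $(v,v')$. The \emph{rotation number} of $u^*$ is
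\[
\omega(u^*)=\lim_{n\to\infty}\frac{\theta(nT)}{2\pi n}.
\]
This is Poincar\'e's translation number of the map $\theta(0)\mapsto\theta(T)$, which lifts a circle homeomorphism. In particular, the limit exists and does not depend on $v$. We normalize all translation numbers in this way, so that a full turn counts as $1$.

We use the classical Poincar\'e--Birkhoff theorem in its form for periodic orbits. See \cite{BN,Ne}, and \cite[Theorem~4.1]{Fr} for this formulation.

\begin{theorem}[Poincar\'e--Birkhoff]\label{PB}
Let $\Psi$ be a homeomorphism of $\mathbb A=(\R/2\pi\Z)\times[0,1]$ that preserves area, orientation and each boundary circle. Let $\tilde\Psi$ be a lift of $\Psi$ to $\R\times[0,1]$. Suppose that the irreducible fraction $j/k$, with $k\geq1$, lies strictly between the translation numbers of $\tilde\Psi$ on the two boundary lines. Then $\Psi$ has two distinct periodic orbits whose lifted points satisfy $\tilde\Psi^k(\theta,r)=(\theta+2\pi j,r)$.
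\end{theorem}

\begin{proposition}\label{prop-sub}
Assume \eqref{ext}, and let $u^*$ be a positive $T$-periodic solution of \eqref{eq}. Let $j,k\ge1$ be coprime integers with $j/k<\omega(u^*)$. Then \eqref{eq} has two positive subharmonics $u$ of order $k$, in different periodicity classes, such that $u-u^*$ has exactly $2j$ zeros in $[0,kT)$.
\end{proposition}

\begin{proof}
\emph{Step 1. Cut-off.} Write $z=(x,y)$ and set
\[
H(t,z)=\frac{y^2}{2}+a(t)\int_0^xf(s)\,ds,\qquad b(t)=1+|a(t)|\sup|f'|,
\]
so that $|\nabla_zH|\le b(t)|z|$ and $|H|\le b(t)|z|^2/2$. Let
\[
z^*=(u^*,(u^*)'),\qquad R_0=\max|z^*|,\qquad R=R_0\exp\Bigl(3\int_0^{kT}b(t)\,dt\Bigr).
\]
Choose a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$. The function $K=\chi(|z|/R)H$ satisfies $|\nabla_zK|\le3b(t)|z|$. The system
\begin{equation}\label{cut}
x'=\partial_yK,\qquad y'=-\partial_xK
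\end{equation}
coincides with \eqref{eq} for $|z|\le R$, so $z^*$ solves it. All points with $|z|\ge2R$ are equilibria. So are all points of the half-line $L=(-\infty,0]\times\{0\}$, because $H$ and $\nabla_zH$ vanish there.

We claim that \emph{if $z\ne z^*$ is a $kT$-periodic solution of \eqref{cut} and $z-z^*$ has nonzero winding number about the origin on $[0,kT]$, then $|z(t)|\le R$ for all $t$.} Indeed, $z$ is constant or avoids $L$. If $|z(t)|>R_0$ for all $t$, the loop $z$ therefore has winding number zero. By the homotopy $z-\lambda z^*$, $0\le\lambda\le1$, so does $z-z^*$, contrary to assumption. Hence $|z(t_0)|\le R_0$ for some $t_0$, and Gronwall's inequality on $[t_0,t_0+kT]$ proves the claim.

\smallskip\noindent
\emph{Step 2. The annulus.} The time-$T$ map $P$ of \eqref{cut} is a $\mathcal C^1$ diffeomorphism of the plane preserving area and orientation. It fixes $z^*(0)$ and every point at distance at least $3R$ from $z^*(0)$. In the coordinates
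\[
z(0)=z^*(0)+3R\sqrt r\,(\cos\theta,-\sin\theta),\qquad 0<r\le1,
\]
it preserves $d\theta\,dr$. It extends to a homeomorphism $\Psi$ of $\mathbb A$, given on $r=0$ by the action of the derivative $P'(z^*(0))$ on rays.

Lift $\Psi$ by following the clockwise angle of $z(t)-z^*(t)$ for $0\le t\le T$. As $r\to0$, the quotient $(z-z^*)/(3R\sqrt r)$ converges, uniformly in $\theta$ and $t\in[0,T]$, to the solution $(v,v')$ of \eqref{lin} starting at $(\cos\theta,-\sin\theta)$. So the translation number on $r=0$ is $\omega(u^*)$. The circle $r=1$ consists of equilibria with $|z|>R$, so its translation number is $0$ by the claim.

Theorem~\ref{PB} now gives two $kT$-periodic solutions $z$ of \eqref{cut}, starting on different orbits of $P$, for which $z-z^*$ makes $j$ clockwise turns in time $kT$. By the claim, each has the form $(u,u')$ with $u$ a solution of \eqref{eq}. Different orbits of $P$ give different periodicity classes.

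\smallskip\noindent
\emph{Step 3. Zeros, sign and order.} Put $w=u-u^*$. The curve $(w,w')$ avoids the origin and can cross the vertical axis only clockwise. Hence $w$ has exactly $2j$ zeros in $[0,kT)$. In particular $u$ is positive somewhere, and $(\star)$ at a minimum point shows that $u>0$ everywhere. If $u$ has order $l$, then $l$ divides $k$, and $j$ is $k/l$ times the number of turns made in time $lT$. Since $j$ and $k$ are coprime, $l=k$.
\end{proof}

\section{Statement of the main results}\label{sec3}

We make the same assumptions on the $T$-periodic weight $a\in L^1_{\rm loc}(\R)$ as \cite{BF}.
\begin{itemize}
\item[$(a_1)$] There are pairwise disjoint closed intervals $I_1,\dots,I_m$ in $\R/T\Z$, with $m\ge1$, such that $a\ge0$ a.e.\ and $a\not\equiv0$ on each $I_i$, and $a\le0$ a.e.\ outside their union.
\item[$(a_2)$] $\int_0^Ta(t)\,dt<0$.
\end{itemize}
The nonlinearity is now a function $f\in\mathcal C^1([0,\rho])\cap\mathcal C^2((0,\rho])$, for some $\rho>0$, such that
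\begin{itemize}
\item[$(f_1)$] $f(0)=f'(0)=0$, and $f''>0$ on $(0,\rho]$.
\end{itemize}

\begin{theorem}\label{th-main}
Assume $(a_1)$ and $(a_2)$. There are constants $M_1\in(0,1)$ and $M_2>0$, depending only on $a$, such that the following holds for every $\rho>0$ and every $f$ satisfying $(f_1)$ and
\begin{itemize}
\item[$(f_2)$] $f(M_1\rho)/(M_1\rho)>M_2$.
\end{itemize}
Equation \eqref{eq} has a $T$-periodic solution $u^*$ with $0<u^*<\rho$ and $\omega(u^*)>0$. For all coprime integers $j,k\ge1$ with $j/k<\omega(u^*)$, it has two subharmonics $u$ of order $k$, in different periodicity classes, such that $0<u<\rho$ and $u-u^*$ has exactly $2j$ zeros in $[0,kT)$.
\end{theorem}

In \cite[Theorem~4.1]{BF} the range of the coprime pairs is written as $k\ge k^*$, $1\le j\le m_k$, for some integers $k^*,m_k\geq1$. We recover this with
\[
k^*=\lfloor1/\omega(u^*)\rfloor+1,\qquad m_k=\lceil k\,\omega(u^*)\rceil-1.
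\]
We do not require $f$ to be $\mathcal C^2$ at zero, so every power $s^p$ with $p>1$ is admitted. The next corollary contains Theorems~3.1 and~3.3 of \cite{BF}.

\begin{corollary}\label{cor}
Assume $(a_1)$ and $(a_2)$. The conclusions of Theorem~\ref{th-main} hold
\begin{itemize}
\item[$(i)$] for $f=g$ and all large $\rho$, if $g$ satisfies $(f_1)$ on every interval $[0,\rho]$ and $g(s)/s\to+\infty$ as $s\to+\infty$;
\item[$(ii)$] for $f=\lambda g$ and all large $\lambda$, if $g$ satisfies $(f_1)$ on a given interval $[0,\rho]$.
\end{itemize}
\end{corollary}

In both cases $(f_2)$ is immediate. A continuous sign-changing weight with finitely many zeros in a period satisfies $(a_1)$, so $(i)$ implies Theorem~\ref{th-intro}.

\section{Proof of the main results}\label{sec4}

Extend $f$ by $0$ for $s\le0$ and by $f(\rho)+f'(\rho)(s-\rho)$ for $s\ge\rho$. The extension, still called $f$, is convex and satisfies \eqref{ext}. The functions $f(s)$, $f'(s)$ and $f(s)/s$ are positive and non-decreasing for $s>0$. Throughout this section, \eqref{eq} refers to the extended equation.

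After a translation of time, we may assume that $0$ is the left endpoint of $I_1$ and that all the $I_i$ lie in $[0,T)$. We write $A=\int_0^T|a(t)|\,dt$.

\subsection{The a-priori bound}

For $t\in I_i$, let $d_i(t)$ be the distance from $t$ to the endpoints of $I_i$. Since $\int_{I_i}d_i\,a\,dt>0$, we can fix $M_1\in(0,1)$ so small that
\[
\kappa:=\min_i\int_{\{t\in I_i\,:\,d_i(t)\ge M_1T\}}d_i(t)a(t)\,dt>0.
\]
We set $M_2=2/(\kappa M_1)$ and assume $(f_2)$ from now on.

\begin{lemma}\label{lem-bound}
Let $k\ge1$ be an integer, and let $u\not\equiv0$ solve \eqref{eq} with $u(0)=u(kT)\ge0$. Then $u>0$ on $(0,kT)$ and $u<\rho$ on $[0,kT]$.
\end{lemma}

\begin{proof}
If $u\le0$ somewhere in $(0,kT)$, then $u$ has a non-positive interior minimum. By $(\star)$ it is constant, hence zero, which is excluded.

Let $M=\max_{[0,kT]}u$. The function $u$ is concave on the translates $I_i+lT$ and convex between them, and $u(kT)=u(0)$. So $M$ is attained on one such translate $[\sigma,\tau]\subset[0,kT]$. Let $d(t)$ be the distance from $t$ to $\{\sigma,\tau\}$. Concavity gives $u\ge Md/T$ on $[\sigma,\tau]$, whence
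\[
\kappa f(M_1M)\le\int_\sigma^\tau d\,a\,f(u)\,dt=-\int_\sigma^\tau d\,u''\,dt
=2u\Bigl(\frac{\sigma+\tau}2\Bigr)-u(\sigma)-u(\tau)\le2M.
\]
Thus $f(M_1M)/(M_1M)\le M_2$. By $(f_2)$ and the monotonicity of $f(s)/s$, we get $M<\rho$.
\end{proof}

\subsection{Existence of a $T$-periodic solution: a winding number}

\begin{proposition}\label{prop-ex}
Equation \eqref{eq} has a $T$-periodic solution $u^*$ with $0<u^*<\rho$.
\end{proposition}

\begin{proof}
For $z=(x,y)$, let $u$ be the solution with $(u(0),u'(0))=z$. Define
\begin{gather*}
D(z)=(D_1(z),D_2(z))=\bigl(u(T)-u(0),\,u'(T)-u'(0)\bigr),\\
Z=\{z\ne0:\ x\ge0,\ D_1(z)=0\}.
\end{gather*}
Let $z\in Z$. By Lemma~\ref{lem-bound}, $u>0$ on $(0,T)$ and $M:=\max_{[0,T]}u<\rho$. By Rolle's theorem $u'$ vanishes in $(0,T)$, so $|u'|\le Af(M)$ on $[0,T]$. We deduce three facts.
\begin{itemize}
\item[(a)] \emph{$Z$ is bounded.} Indeed, $0\le x<\rho$ and $|y|\le Af(\rho)$.
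\item[(b)] \emph{If $z\in Z$ and $x=0$, then $D_2(z)<0$.} Indeed, $u'(0)>0\ge u'(T)$.
\item[(c)] \emph{If $z\in Z$ is small enough, then $D_2(z)>0$.} Indeed, on $[0,T]$ we have $0\le f(M)-f(u)\le f'(M)\,TAf(M)$, so
\[
D_2(z)=-\int_0^Ta\,f(u)\,dt\ \ge\ f(M)\Bigl(-\int_0^Ta\,dt-TA^2f'(M)\Bigr).
\]
Since $M\to0$ as $z\to0$, it remains to use $f'(0)=0$ and $(a_2)$.
\end{itemize}

The linearization of \eqref{eq} at $u=0$ is $v''=0$, so $D_1(0,y)=Ty+o(y)$ as $y\to0$. Choose $r_1>0$ so small that $D_1(0,r_1)>0>D_1(0,-r_1)$ and that (c) applies when $|z|=r_1$. Choose $r_2>r_1$ so that $|z|<r_2$ on $Z$. The half-annulus
\[
\Omega=\{z:\ x\ge0,\ r_1\le|z|\le r_2\}
\]
is a topological disc. Its boundary consists of the inner semicircle $\Gamma_1$, run from $(0,r_1)$ to $(0,-r_1)$, and the remaining arc $\Gamma_2$, run back to $(0,r_1)$. On $\Gamma_1$, the equality $D_1=0$ implies $D_2>0$, by (c). On $\Gamma_2$ it implies $D_2<0$, by (b) and the choice of $r_2$. In particular, $D\ne0$ on $\partial\Omega$.

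Follow the usual argument of $D$ along $\partial\Omega$, starting at $(0,r_1)$ with a value in $(-\frac\pi2,\frac\pi2)$. Along $\Gamma_1$ the vector $D$ never points straight down, so its argument ends in $(\frac\pi2,\frac{3\pi}2)$. Along $\Gamma_2$ it never points straight up, so its argument ends in $(\frac{3\pi}2,\frac{5\pi}2)$. The total change is $2\pi$, and therefore $D$ has a zero in $\Omega$. This zero lies in $Z$, and it has $x>0$ by (b). The corresponding solution is $T$-periodic, with values in $(0,\rho)$.
\end{proof}

\subsection{The rotation number computation}

\begin{lemma}\label{lem-rot}
If $u^*$ is a $T$-periodic solution of \eqref{eq} with $0<u^*<\rho$, then $\omega(u^*)>0$.
\end{lemma}

\begin{proof}
The function $\varphi=f(u^*)$ is positive and $T$-periodic. Differentiating twice gives
\[
\varphi''+a(t)f'(u^*)\varphi=c(t),\qquad\text{where } c:=f''(u^*)\bigl((u^*)'\bigr)^2\ge0.
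\]
Since $a\not\equiv0$, the solution $u^*$ is not constant, so $c\not\equiv0$. Given a nontrivial solution $v$ of \eqref{lin}, put $\xi=v/\varphi$ and $\eta=\varphi v'-\varphi'v$. Then
\[
\xi'=\varphi^{-2}\eta,\qquad\eta'=-c\,\varphi\,\xi,
\]
and the clockwise angle $\vartheta$ of $(\xi,\eta)$ satisfies
\[
\vartheta'=\frac{\varphi^{-2}\eta^2+c\,\varphi\,\xi^2}{\xi^2+\eta^2}\ge\min\{\varphi^{-2},c\,\varphi\}.
\]
The linear map $(v,v')\mapsto(\xi,\eta)$ is triangular with positive diagonal, so these two vectors never point in opposite directions. Their angles thus differ by a bounded function, and
\[
\omega(u^*)\ge\frac1{2\pi}\int_0^T\min\{\varphi^{-2},c\,\varphi\}\,dt>0.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

Proposition~\ref{prop-ex} gives $u^*$, and Lemma~\ref{lem-rot} gives $\omega(u^*)>0$. Proposition~\ref{prop-sub} then gives the required positive subharmonics of the extended equation. By Lemma~\ref{lem-bound} they are smaller than $\rho$, so they solve the original equation. This proves Theorem~\ref{th-main}.\qed

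\section{A variational proof for the model equation}\label{sec5}

We now prove Theorem~\ref{th-intro} directly. The assumption on the zeros of $a(t)$ will not be used. Let $q=p+1>2$ and $A=\int_0^T|a|\,dt$, and set
\[
E_k(u)=\int_0^{kT}(u')^2\,dt,\qquad N_k(u)=\int_0^{kT}a(t)|u|^q\,dt,\qquad\delta=-\frac12\int_0^Ta\,dt>0.
\]

\noindent
\emph{Step 1. An inequality.} There is $C>0$, independent of $k$, such that
\begin{equation}\label{ineq}
N_k(u)+\delta\sum_{i=0}^{k-1}|u(iT)|^q\le C\,E_k(u)^{q/2}\qquad\text{for all } u\in H^1(0,kT).
\end{equation}
For $k=1$, we may assume by homogeneity that $\max|u|=1$. Then $|u|\ge1-\sqrt{TE_1(u)}$, so there is $e_0>0$ such that $E_1(u)\le e_0$ implies $N_1(u)\le-\delta$. In that case the left-hand side is non-positive. In any case it is at most $A+\delta$, so $C=(A+\delta)e_0^{-q/2}$ works. For general $k$, add the inequalities for the $k$ periods and use $\sum e_i^{q/2}\le(\sum e_i)^{q/2}$ for $e_i\geq0$.

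\smallskip\noindent
\emph{Step 2. A positive $kT$-periodic solution.} Let $\mu_k$ be the supremum of $N_k$ over the $kT$-periodic $H^1_{\rm loc}$ functions with $E_k\le1$. Testing with a fixed bump supported in $(0,T)\cap\{a>0\}$, and using \eqref{ineq}, we get $0<\mu_*\le\mu_k\le C$, with $\mu_*$ independent of $k$.

Along a maximizing sequence, \eqref{ineq} bounds $u(0)$ and hence the $H^1$ norm. A subsequence converges weakly in $H^1$ and uniformly, and its limit is a maximizer $u_k$. We may replace $u_k$ by $|u_k|$. By homogeneity $E_k(u_k)=1$, and the Lagrange multiplier rule gives $\mu_ku_k''+a(t)u_k^p=0$. A zero of $u_k\ge0$ would be a double zero, so $u_k>0$ by uniqueness. Thus $\mu_k^{-1/(p-1)}u_k$ is a positive $kT$-periodic solution of \eqref{model}, for every $k\ge1$.

\smallskip\noindent
\emph{Step 3. Its order is $k$ when $k$ is large.} Suppose that, for infinitely many $k$, the function $u_k$ is $lT$-periodic with $k=nl$ and $n\ge2$. Then $E_l(u_k)=1/n$ and $N_l(u_k)=\mu_k/n$. Inequality \eqref{ineq} on $[0,lT]$ gives $\mu_*\le Cn^{1-q/2}$. So $n$ is bounded, and we may assume that it is constant.

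By \eqref{ineq} on $[0,kT]$, after translating $u_k$ by a multiple of $T$ we have
\[
\varepsilon_k:=u_k(0)=u_k(lT)\le\bigl(C/(\delta k)\bigr)^{1/q}\to0.
\]
Define a $kT$-periodic function $w$ as follows. It equals $u_k$ on $[0,lT]$, it vanishes on $[lT+\frac T2,\,kT-\frac T2]$, and it is affine on the two remaining intervals of length $T/2$. By homogeneity $N_k(w)\le\mu_kE_k(w)^{q/2}$, so
\[
\frac1n-\frac{A\,\varepsilon_k^q}{\mu_*}\le\frac{N_k(w)}{\mu_k}\le\Bigl(\frac1n+\frac{4\varepsilon_k^2}{T}\Bigr)^{q/2}.
\]
In the limit, $1/n\le n^{-q/2}$. This is false, since $n\ge2$ and $q>2$.\qed

\section{Final remarks}\label{sec6}

Besides the two applications in Corollary~\ref{cor}, a third one is stated in \cite[Theorem~3.2]{BF}. It asserts the existence of positive $T$-periodic and subharmonic solutions of $u''+a(t)g(u)=0$ under $(a_1)$ and $(a_2)$, when $g\in\mathcal C^2([0,\beta))$ with $\beta<\infty$ satisfies $g(0)=g'(0)=0$, $g''>0$ on $(0,\beta)$ and $g(s)\to+\infty$ as $s\to\beta^-$. It is deduced there from the general theorem by taking $\rho$ close to $\beta$. However, $g(M_1\rho)/(M_1\rho)$ stays bounded as $\rho\to\beta^-$, because $M_1<1$, so $(f_2)$ need not hold. In fact the statement fails in this generality.

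To see this, take $T=2\pi$, $\beta=1$ and
\[
g(s)=s^2(1-s)^{-1/10},\qquad a(t)=\frac{\varepsilon}{3}\,(2\sin t-1),\qquad\varepsilon>0.
\]
All the hypotheses above hold, and $|a|\le\varepsilon$. Suppose that $u$ is a $2\pi$-periodic solution with values in $(0,1)$, and put $Q=g'(u)(u')^2/g(u)^2$. Since $(u'/g(u))'=-a-Q$, the mean value of $Q$ is $\varepsilon/3$.

Each component of $\{u'\ne0\}$ has length at most $2\pi$, and $u'$ vanishes at its ends. Integrate $|u''|\le\varepsilon g(u)$ from the end where $u$ is smaller, and $|u'u''|\le\varepsilon g(u)|u'|$ from the other end. This gives
\[
|u'|\le2\pi\varepsilon\,g(u),\qquad(u')^2\le2\varepsilon\int_u^1g(s)\,ds.
\]
As $s\to1^-$, we have $g'(s)g(s)^{-2}\int_s^1g\to1/9$. By the second bound, there is $s_0\in(0,1)$, independent of $\varepsilon$, such that $Q\le\varepsilon/4$ wherever $u\ge s_0$. By the first, $Q\le4\pi^2\varepsilon^2g'(s_0)$ wherever $u\le s_0$. For small $\varepsilon$ we obtain $Q\le\varepsilon/4$ everywhere, a contradiction. So there is no positive $T$-periodic solution.

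\begin{remark}
Theorem~\ref{th-main} does apply to a singular $g$ whenever $(f_2)$ holds for some $\rho<\beta$. In particular it applies to $\lambda g$ for large $\lambda$. The singularity in our example is integrable, and we make no claim about stronger singularities when $(f_2)$ fails.\hfill$\lhd$
\end{remark}

\end{document}
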